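\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Residue currents without admissible paths]{Products of residue currents\\ without admissible paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
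\newcommand{\divider}{\begin{center}---\end{center}}

\begin{document}

\begin{abstract}
We study products of regularized residue currents as functions of all the regularization parameters. Without any assumption on the zero sets, such a product is a H\"older continuous function of finitely many Laurent monomials in the parameters. The admissible paths of Coleff and Herrera can therefore be replaced by a fixed region, in which the convergence is uniform and has a power rate. We prove the same convergence for sharp cut-offs. For complete intersections we show that the classical residue integral, although discontinuous in general, converges to the Coleff-Herrera product outside a set of density zero. The underlying space may be any reduced complex space of pure dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\not\equiv0$ be a holomorphic function on a domain in $\C^n$ and let $\chi=\mathbf 1_{[1,\infty)}$. By a theorem of Herrera and Lieberman, \cite{HL}, the currents $\chi(|f|^2/\epsilon)/f$ and $\debar\chi(|f|^2/\epsilon)/f$ converge as $\epsilon\to0$. The limits are the principal value current $1/f$ and the residue current $\debar(1/f)$. We call this $\chi$ the \emph{sharp cut-off}. The same limits are obtained with a \emph{smooth cut-off}, that is, a smooth function on $[0,\infty)$ equal to $0$ near $0$ and to $1$ near $\infty$. They are also the values at $\lambda=0$ of the analytic continuations of $|f|^{2\lambda}/f$ and $\debar|f|^{2\lambda}/f$.

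In a product of such regularizations each factor has its own parameter, and the limit depends on how the parameters approach zero. The purpose of this paper is to describe that dependence on the whole parameter space.

\divider

\noindent Let $Z$ be a reduced complex space of pure dimension $n\geq1$. For $j=1,\dots,q$, take a holomorphic section $f_j$ of the dual of a hermitian vector bundle $E_j$. Let $R^j$ be its Cauchy-Fantappi\`e-Leray type residue current, \cite{PTY}, \cite{A}, and let $R^{j,\epsilon_j}$ be the regularization of $R^j$ by a cut-off; see Remark~\ref{CFL}. We fix a compact set $K\subset Z$, and for test forms $\varphi$ supported in $K$ we put
\[
\I(\epsilon)=\int_Z R^{q,\epsilon_q}\wedge\cdots\wedge R^{1,\epsilon_1}\wedge\varphi
\]
when the cut-offs are smooth. For sharp cut-offs we write $I(\epsilon)$. If the $f_j$ are functions and $\varphi$ has bidegree $(n,n-q)$, then $I(\epsilon)$ is the residue integral of Coleff and Herrera, \cite{CH}, namely the integral of $\varphi/(f_1\cdots f_q)$ over the tube $\cap_j\{|f_j|^2=\epsilon_j\}$.

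The main theorem of L\"ark\"ang and Samuelsson Kalm, \cite[Theorems 2 and 11]{LS}, says that $\I(\epsilon)$ and $I(\epsilon)$ tend to the action of the recursively defined product $R^q\wedge\cdots\wedge R^1$ along admissible paths. On such a path $\epsilon_j$ is eventually smaller than \emph{every} power of $\epsilon_{j+1}$. We show that a single power is enough, and that the convergence is uniform and has a rate. Below, $\|\varphi\|_M$ is a $C^M$-norm, and no constant depends on $\varphi$ or $\epsilon$.

\begin{theorem}\label{intro1}
There are positive constants $N,M,\omega,\epsilon_0,C$ such that
\[
\big|\I(\epsilon)-R^q\wedge\cdots\wedge R^1.\,\varphi\big|\leq C\|\varphi\|_M\,\epsilon_q^{\omega}
\]
whenever $0<\epsilon_j\leq\epsilon_{j+1}^N$ for $j<q$ and $0<\epsilon_q\leq\epsilon_0$. The same estimate holds for $I(\epsilon)$.
\end{theorem}

The exponent $N$ has to depend on the $f_j$; see Remark~\ref{example}. For smooth cut-offs, Theorem~\ref{intro1} is one consequence of an estimate that holds with no restriction on $\epsilon$. For $\ell\in\mathbb Z^q$ write $\epsilon^\ell=\epsilon_1^{\ell_1}\cdots\epsilon_q^{\ell_q}$.

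\begin{theorem}\label{intro2}
There are a finite set $\LL\subset\mathbb Z^q$ and positive constants $M,\omega,C$ such that, for all $\epsilon,\tilde\epsilon\in(0,\infty)^q$,
\[
|\I(\epsilon)-\I(\tilde\epsilon)|\leq C\|\varphi\|_M\sum_{\ell\in\LL}
\left|\frac{\epsilon^\ell}{1+\epsilon^\ell}-\frac{\tilde\epsilon^\ell}{1+\tilde\epsilon^\ell}\right|^\omega .
\]
\end{theorem}

In other words, $\I$ always becomes H\"older continuous after a monomial blow-up of the parameter space. In particular it converges along every sequence on which the finitely many monomials $\epsilon^\ell$ have limits in $[0,\infty]$. The set $\LL$ can be read off from a log resolution.

\divider

\noindent We say that the $f_j$ define a complete intersection if, for every set $S$ of indices, $\cap_{j\in S}\{f_j=0\}$ is empty or has codimension $\sum_{j\in S}\rank E_j$. Near a common zero of all the $f_j$ it is enough to check this for $S=\{1,\dots,q\}$. In this case no blow-up is needed: $\I$ is H\"older continuous on $[0,\infty)^q$ by \cite{S1}, \cite{BS}, and \cite[Theorem 13]{LS}.

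Coleff and Herrera asked whether their integral $I(\epsilon)$ has an unrestricted limit for complete intersections. Passare and Tsikh, \cite{PT2}, showed that it need not, and Bj\"ork found examples in which it is unbounded; see \cite{Bj}. Our next result shows that the answer becomes affirmative once a thin set of parameters is removed.

\begin{theorem}\label{intro3}
Assume that the $f_j$ define a complete intersection.

\noindent\emph{(a)} There are positive constants $M,\omega,C$ and a set $\mathcal E\subset(0,1]^q$, independent of $\varphi$, such that
\[
\big|I(\epsilon)-R^q\wedge\cdots\wedge R^1.\,\varphi\big|\leq C\|\varphi\|_M|\epsilon|^\omega,\qquad \epsilon\in(0,1]^q\setminus\mathcal E,
\]
and such that, for all $\delta_1,\dots,\delta_q\in(0,1]$,
\begin{equation}\label{density}
\operatorname{vol}\Big(\mathcal E\cap\prod_j(0,\delta_j]\Big)\leq C\,(\max_j\delta_j)^\omega\,\delta_1\cdots\delta_q .
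\end{equation}

\noindent\emph{(b)} For all $c\in(0,\infty)^q$ outside a fixed null set, and for every $s\in(0,\infty)^q$ and every $\varphi$,
\[
\lim_{\delta\to0^+}I(c_1\delta^{s_1},\dots,c_q\delta^{s_q})=R^q\wedge\cdots\wedge R^1.\,\varphi .
\]
\end{theorem}

By the examples just mentioned, $\mathcal E$ cannot be taken empty. We also prove that, for arbitrary $f_j$, the continuity of $\I$ on $[0,\infty)^q$ is \emph{equivalent} to the analyticity at the origin of the corresponding $\lambda$-regularization; see Theorem~\ref{criterion} for the precise setting.

\divider

\noindent Let us compare with earlier work and say where the methods come from. The closest predecessor of Theorems~\ref{intro1} and~\ref{intro2}, besides \cite{LS}, is due to Passare, \cite{P}; see also \cite{T}. For holomorphic functions he proved convergence along the parabolic paths $\epsilon_j=\delta^{s_j}$ when $s$ avoids finitely many hyperplanes. The chambers that appear below are the analogues of his sectors. What we add is uniformity and a rate, for general bundles and metrics, and above all control on and near the excluded hyperplanes. This is where the counterexamples live, and Theorems~\ref{intro2} and~\ref{intro3} exclude no direction $s$. For a complete intersection of two functions, Samuelsson, \cite{S1}, observed that one of the two cut-offs may be sharp. The later papers \cite{ASWY} and \cite{LSW}, which treat general zero sets, use admissible paths or their analogue in $\lambda$.

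For smooth cut-offs we invert the Mellin transform. The polar structure of this transform, and its connection with limits of the residue integral, were studied by Passare and Tsikh, \cite{PT1}; Mellin transforms in several variables were applied to fiber integrals in \cite{BM} and \cite{Lo}. Our Lemma~\ref{mellin} is a version, with bounds, of a computation found in \cite{PT1} and \cite{ASWY}. The degree argument and the use of Stokes' theorem in Section~\ref{sec4} are taken from \cite{S1} and \cite{S2}. To pass from smooth to sharp cut-offs we use Yomdin's quantitative Sard theorem, \cite{Y}, \cite{YC}, in logarithmic coordinates on a resolution.

Section~\ref{sec2} contains the general statements, in which the Cauchy-Fantappi\`e-Leray forms are replaced by almost semi-meromorphic ones. Smooth cut-offs are treated in Sections~\ref{sec3} and~\ref{sec4}, and sharp ones in Section~\ref{sec5}, where the key step is Proposition~\ref{compare}.

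\section{Statement of the general results}\label{sec2}

Let $f_1,\dots,f_q$ be holomorphic sections of hermitian vector bundles over $Z$, with zero sets $V_1,\dots,V_q$. Smooth forms on $Z$ are locally restrictions of smooth forms in an ambient manifold. Forms may take values in holomorphic vector bundles; this plays no role in the arguments and is suppressed. We let $\N=\{0,1,2,\dots\}$.

\begin{definition}
Let $V\subset Z$ be an analytic set. A smooth form $a$ on $Z\setminus V$ belongs to $\mathcal A(V)$ if every compact subset of $Z$ has a neighborhood with a modification $\pi$ such that $\pi^*a$ is locally a smooth form divided by a holomorphic function without zeros outside $\pi^{-1}V$.
\end{definition}

By \cite[Lemma 4.7]{AW}, every almost semi-meromorphic current that is smooth outside $V$ gives such a form. Choose $a_j,b_j\in\mathcal A(V_j)$ and smooth cut-offs $\chi_j$, and put
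\begin{equation}\label{factor}
P_j^{\epsilon_j}=\chi_j(|f_j|^2/\epsilon_j)\,a_j+\debar\chi_j(|f_j|^2/\epsilon_j)\wedge b_j .
\end{equation}
Define $P_j^{\lambda_j}$, for $\re\lambda_j\gg0$, by replacing $\chi_j(|f_j|^2/\epsilon_j)$ with $|f_j|^{2\lambda_j}$. From now on
\[
\I(\epsilon)=\int_ZP_q^{\epsilon_q}\wedge\cdots\wedge P_1^{\epsilon_1}\wedge\varphi,\qquad
\Gamma(\lambda)=\int_ZP_q^{\lambda_q}\wedge\cdots\wedge P_1^{\lambda_1}\wedge\varphi,
\]
where $\varphi$ is supported in $K$. The product $P=P_q\wedge\cdots\wedge P_1$ is defined by
\begin{equation}\label{iterated}
P.\,\varphi=\lim_{\epsilon_q\to0}\cdots\lim_{\epsilon_1\to0}\I(\epsilon).
\end{equation}
We will see in Section~\ref{sec3} that this limit exists and does not depend on the $\chi_j$.

\begin{remark}\label{CFL}
Suppose that $f_j$ is a section of $E_j^*$. Let $s_j$ be the section of $E_j$ of minimal norm with $f_j\cdot s_j=|f_j|^2$, and put $u^j_k=s_j\wedge(\debar s_j)^{k-1}/|f_j|^{2k}$ for $1\le k\le\rank E_j$. Then $u^j_k\in\mathcal A(V_j)$, see \cite[Section 2]{LS}. The regularizations of the currents $U^j_k$ and $R^j_k$ are given by \eqref{factor} with $(a_j,b_j)=(u^j_k,0)$ and $(0,u^j_k)$, respectively. The section inside the cut-off may be replaced by any other with the same zero set. By \cite[Lemma 6]{LS}, the limit \eqref{iterated} is the product defined there by successive analytic continuations.

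The current $R^j=\sum_{k\ge0}R^j_k$ has one more component, $R^j_0$, which is regularized by $1-\chi_j(|f_j|^2/\epsilon_j)$. A product containing such factors is a signed sum of products of factors \eqref{factor}, taken over subsets of the indices. Theorems~\ref{intro1}--\ref{intro3} follow by applying the results below to each summand.
\end{remark}

Our products vanish on every irreducible component of $Z$ on which some $f_j$ is identically zero, so we discard such components. By Hironaka's theorem, \cite{H}, a neighborhood of $K$ has a smooth modification $\pi\colon X\to Z$ with the following property. The set $\pi^{-1}K$ is covered by finitely many relatively compact unit polydiscs $\Delta$ in coordinate charts, and near each $\overline\Delta$
\begin{equation}\label{resolution}
\pi^*|f_j|^2=e^{g_j(x)}\prod_{i=1}^m|x_i|^{2v_{ij}},
\end{equation}
where the $g_j$ are smooth and real and $v_i=(v_{i1},\dots,v_{iq})\in\N^q\setminus\{0\}$. Moreover, $\pi^*a_j$ and $\pi^*b_j$ are smooth forms divided by monomials in those $x_i$ for which $v_{ij}>0$. We take $\|\varphi\|_M$ to be the $C^M$-norm of $\pi^*\varphi$.

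\begin{definition}
Let $\V$ consist of the vectors $v_i$ from all the charts together with the standard basis $e_1,\dots,e_q$ of $\R^q$. A \emph{wall} is a hyperplane spanned by elements of $\V$, and a \emph{chamber} is a component of the complement of the walls. Let $\LL$ be the set of primitive integer normals of the walls, with both signs, and put
\[
D(t)=\min_{\ell\in\LL}|\ell\cdot t|,\qquad
\mathbf m(\epsilon)=\Big(\frac{\epsilon^\ell}{1+\epsilon^\ell}\Big)_{\ell\in\LL}.
\]
\end{definition}

Notice that $e_j\in\LL$ for all $j$. We always write $\epsilon=e^{-t}$, meaning $\epsilon_j=e^{-t_j}$, and we put
\[
h_j=-\log\pi^*|f_j|^2,\qquad\theta_j(s)=\chi_j(e^s),\qquad\kappa_j=\theta_j'.
\]
Thus $\kappa_j$ has compact support and integral $1$. Let $\|\chi\|=\prod_j\|\kappa_j\|_{C^M}$. All constants below depend only on the $f_j,a_j,b_j$, the metrics, $K$, and the resolution, except that $C$ may also depend on an interval containing the supports of the $\kappa_j$. We allow $M$ to increase and $\omega\in(0,1]$ to decrease finitely many times.

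\begin{theorem}\label{structure}
For all $\epsilon,\tilde\epsilon\in(0,\infty)^q$ we have
\[
|\I(\epsilon)-\I(\tilde\epsilon)|\leq C\|\chi\|\,\|\varphi\|_M\,|\mathbf m(\epsilon)-\mathbf m(\tilde\epsilon)|^\omega .
\]
\end{theorem}

We call $t$ \emph{regular} if, at each point of the compact set $\pi^{-1}K\cap\{h_j\leq t_j\text{ for all }j\}$, the differentials $dh_j$ of those $h_j$ that equal $t_j$ are linearly independent. Almost every $t$ is regular by Sard's theorem. For regular $t$ we define $I(\epsilon)$ like $\I(\epsilon)$, but with sharp cut-offs. As usual, the term in which $\debar$ falls on the cut-offs with $j\in G$ is an integral over the manifold with corners in $X$ where $h_j=t_j$ for $j\in G$ and $h_j\leq t_j$ for $j\notin G$. Each assertion about $I(\epsilon)$ below includes the assertion that $t$ is regular.

\begin{theorem}\label{main}
For each chamber $\Ch$ there is a continuous functional $T_\Ch$ on the test forms supported in $K$, independent of the cut-offs, such that for $t\in\Ch$
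\begin{align}
|\I(e^{-t})-T_\Ch.\,\varphi|&\leq C\|\chi\|\,\|\varphi\|_M\,e^{-\omega D(t)},\label{chsmooth}\\
|I(e^{-t})-T_\Ch.\,\varphi|&\leq C\|\varphi\|_M\,e^{-\omega D(t)}\quad\text{if }D(t)\geq D_0,\label{chsharp}
\end{align}
where $D_0$ is a constant. Let $N=\max_{\ell\in\LL}|\ell|_1$. The region
\begin{equation}\label{sector}
\epsilon_j\leq\epsilon_{j+1}^N\quad(j<q),\qquad\epsilon_q<1,
\end{equation}
corresponds to a subset of one chamber $\Ch_0$. In this region $e^{-D(t)}\leq\epsilon_q$, and $T_{\Ch_0}=P$.
\end{theorem}

Every path allowed in \cite[Theorem 11]{LS} eventually lies in the region \eqref{sector}. Such a path may contain points where $\epsilon_1=\dots=\epsilon_k=0$; there $\I$ is defined by iterated limits, which preserve the bound $C\epsilon_q^\omega$. Hence Theorem~\ref{main} contains that theorem.

The sharp integral also converges in the directions of the walls, provided that the path is in general position.

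\begin{theorem}\label{parabolic}
There is a null set $\mathcal N\subset(0,\infty)^q$ such that
\[
\lim_{\delta\to0^+}I(c_1\delta^{s_1},\dots,c_q\delta^{s_q})
\]
exists for all $c\notin\mathcal N$, all $s\in(0,\infty)^q$, and all $\varphi$.
\end{theorem}

\subsection{Unrestricted limits and the complete intersection case}

The following criterion tells when the monomials in Theorem~\ref{structure} can be dispensed with.

\begin{theorem}\label{criterion}
For a given $\varphi$ the following are equivalent.
\begin{itemize}
\item[(i)] For some choice of smooth cut-offs, $\I$ extends continuously to $[0,\infty)^q$.
\item[(ii)] For every choice of smooth cut-offs and all $\epsilon,\tilde\epsilon$,
\[
|\I(\epsilon)-\I(\tilde\epsilon)|\leq C\|\chi\|\,\|\varphi\|_M|\epsilon-\tilde\epsilon|^\omega .
\]
\item[(iii)] The meromorphic continuation of $\Gamma$ is holomorphic at the origin.
\end{itemize}
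In this case $\Gamma$ is holomorphic in a neighborhood of $\cap_j\{\re\lambda_j\geq0\}$, and $\I(0)=\Gamma(0)=P.\,\varphi$.
\end{theorem}

\begin{theorem}\label{approx}
There is a set $\mathcal E\subset(0,1]^q$ satisfying \eqref{density} such that, for every $\varphi$ for which the conditions of Theorem~\ref{criterion} hold,
\[
|I(\epsilon)-P.\,\varphi|\leq C\|\varphi\|_M|\epsilon|^\omega,\qquad\epsilon\in(0,1]^q\setminus\mathcal E .
\]
For such $\varphi$ all the limits in Theorem~\ref{parabolic} equal $P.\,\varphi$.
\end{theorem}

It remains to give a geometric condition under which this applies. Suppose that $P_j^{\epsilon_j}$ has pure bidegree $(*,d_j)$. For $S\subset\{1,\dots,q\}$ put $V_S=\cap_{j\in S}V_j$ and $d_S=\sum_{j\in S}d_j$. We call the $j$th factor \emph{exact} if $a_j=\debar b_j$ outside $V_j$, so that $P_j^{\epsilon_j}=\debar(\chi_j(|f_j|^2/\epsilon_j)b_j)$. The empty set has infinite codimension.

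\begin{theorem}\label{proper}
Assume that, for every $S$ with at least two elements, either $\codim V_S>d_S$, or $\codim V_S=d_S$ and all factors with $j\in S$ are exact. Then the conditions of Theorem~\ref{criterion} hold for all $\varphi$.
\end{theorem}

For a complete intersection, the factors in Remark~\ref{CFL} satisfy this hypothesis. Indeed, $d_j\leq\rank E_j$, with equality only for $R^j_k$ with $k=\rank E_j$, and then $\debar u^j_k=0$ outside $V_j$. Thus Theorem~\ref{intro3} follows from Theorems~\ref{approx} and~\ref{proper}. We also recover \cite[Theorems 13 and 14]{LS}, without the Whitney type division lemma used there.

Theorem~\ref{proper} applies as well to products $\debar b_q\wedge\cdots\wedge\debar b_1$ for arbitrary almost semi-meromorphic $b_j$ with $\codim V_S\geq d_S$. Andersson and Wulcan, \cite[Theorem 4.20]{AW}, prove commutation rules for such products; here we get unrestricted convergence.

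\begin{remark}\label{example}
On $\C$, take $f_1=z^k$ and $f_2=z$, and consider
\[
\chi(|z|^2/\epsilon_2)\,\debar\chi(|z|^{2k}/\epsilon_1)/z^{k+1}
\]
along $\epsilon_1=\epsilon_2^s$. For small $\epsilon_2$, the first factor is $0$ on the support of the second if $s>k$, and it is $1$ there if $0<s<k$. The limits are $0$ and $\debar(1/z^{k+1})$, respectively. So no $N$ independent of the $f_j$ works in \eqref{sector}. Applying $\debar$ after multiplying by a further variable is not needed to see the same for pure residue products: for $f_1=z^k$ and $f_2=zw$ on $\C^2$, the tube is $|z|^2=\epsilon_2^{s/k}$, $|w|^2=\epsilon_2^{1-s/k}$, which leaves every compact set if $s>k$ and shrinks to the origin if $s<k$. The first example with $k=1$ shows that exactness cannot be omitted in Theorem~\ref{proper}.
\end{remark}

\section{Proof of Theorem \ref{structure}}\label{sec3}

Let $\Phi$ be a smooth form on $X$ supported in $\pi^{-1}K$. Put $\Theta(s)=\prod_j\theta_j(s_j)$ and
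\[
\J(t)=\int_X\bigwedge_{j=q}^{1}\Big(\theta_j(t_j-h_j)\,\pi^*a_j+\debar\big(\theta_j(t_j-h_j)\big)\wedge\pi^*b_j\Big)\wedge\Phi .
\]
If $\Phi=\pi^*\varphi$, then $\J(t)=\I(e^{-t})$. In Lemma~\ref{normal} we also allow $\theta_j(s)=e^{\lambda_js}$ with $\re\lambda_j\gg0$. Then $\J(0)=\Gamma(\lambda)$, and we use this to define $\Gamma$ for general $\Phi$.

In a chart we write $x_i=e^{-\rho_i/2+\ii\vartheta_i}$ for $i\leq m$, and we use the real coordinates $y=(\rho,\vartheta,x_{m+1},\dots,x_n)$, with Lebesgue measure $dy$. After changing $g=(g_1,\dots,g_q)$ away from $\overline\Delta$, we may assume that it is smooth with compact support in $\C^n$. By \eqref{resolution},
\begin{equation}\label{h}
h=\sum_{i=1}^m\rho_iv_i-g(x).
\end{equation}
We have
\begin{equation}\label{fields}
\frac{\partial}{\partial\rho_i}=-\frac12\Big(x_i\frac{\partial}{\partial x_i}+\bar x_i\frac{\partial}{\partial\bar x_i}\Big),\qquad
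\frac{\partial}{\partial\vartheta_i}=\ii\Big(x_i\frac{\partial}{\partial x_i}-\bar x_i\frac{\partial}{\partial\bar x_i}\Big).
\end{equation}
Hence all $y$-derivatives of $h$ of positive order are bounded, and $\partial h/\partial\rho_i=v_i+O(|x_i|)$.

\begin{lemma}\label{normal}
The function $\J(t)$ is a finite sum of integrals
\begin{equation}\label{term}
\int(\partial^\gamma\Theta)(t-h)\,x^\alpha\bar x^\beta\,\psi(x)\,dy,\qquad\gamma\in\N^q,\ \alpha\in\mathbb Z^m,\ \beta\in\N^m,
\end{equation}
over the charts. With $J=\{i\leq m;\ \alpha_i=\beta_i=0\}$, each of them has the following properties.
\begin{itemize}
\item[(a)] $\alpha_i+\beta_i\geq1$ for $i\leq m$, $i\notin J$.
\item[(b)] The $v_i$ with $i\in J$, together with the $e_j$ with $\gamma_j=0$, form a linearly independent family.
\item[(c)] $\psi$ is obtained from $\Phi$ by a linear differential operator with smooth coefficients compactly supported in $\Delta$.
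\end{itemize}
The exponents and the operators do not depend on $\Theta$, $t$, or $\Phi$.
\end{lemma}

\begin{proof}
Use a partition of unity and expand the product. Each term in the integrand has the form
\[
(\partial^\gamma\Theta)(t-h)\,\frac{1}{(x_1\cdots x_m)^p}\bigwedge_{j\in G}\debar h_j\wedge\Xi\wedge\Phi,
\]
where $\Xi$ is smooth with support in $\Delta$ and $\gamma$ is the indicator vector of $G\subset\{1,\dots,q\}$. Since $-\debar h_j=\sum_iv_{ij}\,d\bar x_i/\bar x_i+\debar g_j$, we have
\begin{equation}\label{logforms}
\bigwedge_{j\in G}\debar h_j=\sum_{J'}\Xi_{J'}\wedge\bigwedge_{i\in J'}\frac{d\bar x_i}{\bar x_i},
\end{equation}
where $\Xi_{J'}$ is a combination of smooth forms whose coefficients are the $|J'|\times|J'|$-minors of $(v_{ij})_{i\in J',\,j\in G}$. Thus only sets $J'$ satisfying (b) occur. Lebesgue measure in $x$ equals $2^{-m}|x_1\cdots x_m|^2dy$. We therefore get integrals \eqref{term} satisfying (c), with $\beta_i=0$ for $i\in J'$ and $\beta_i=1$ otherwise.

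Suppose that $\alpha_i+\beta_i\leq0$ and $(\alpha_i,\beta_i)\neq(0,0)$ for some $i$. Then $\alpha_i\neq\beta_i$, because $\beta_i\geq0$. So $x^\alpha\bar x^\beta$ is a constant multiple of its $\vartheta_i$-derivative, and we integrate by parts in $\vartheta_i$. Since $\partial h/\partial\vartheta_i=-\partial g/\partial\vartheta_i$, it follows from \eqref{fields} that we obtain integrals \eqref{term} in which one of $\alpha_i,\beta_i$ has increased by one. The other entries of $\alpha$ and $\beta$ are unchanged, no entry of $\gamma$ has decreased, and (c) still holds. After finitely many steps (a) holds. At that point $J\subset J'$ and $\gamma_j>0$ for $j\in G$, so (b) holds too.
\end{proof}

Let $\omega_0=1/(4\max_{v\in\V}|v|_1)$ and $\Omega=\cap_j\{\re\lambda_j>-\omega_0\}$. The letter $B$ will denote a basis of $\R^q$ contained in $\V$, and also a matrix with these vectors as columns.

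\begin{lemma}\label{mellin}
There are holomorphic functions $H_B$ on $\Omega$, linear in $\Phi$, such that
\begin{equation}\label{fractions}
\frac{\Gamma(\lambda)}{\lambda_1\cdots\lambda_q}=\sum_B\frac{H_B(\lambda)}{\prod_{v\in B}v\cdot\lambda}.
\end{equation}
For some $M_0$ they satisfy $|H_B(\lambda)|\leq C(1+|\lambda|)^{M_0}\|\Phi\|_{C^{M_0}}$ as long as $\re\lambda$ stays bounded. This holds for all $\Phi$ of class $C^{M_0}$ supported in $\pi^{-1}K$.

Moreover, let $v\in\V$ and let $\Phi$ be smooth. If, in every chart, $(d\bar x_i/\bar x_i)\wedge\Phi$ is smooth whenever $v_i$ is proportional to $v$, then $\Gamma$ has no pole along $v\cdot\lambda=0$.
\end{lemma}

\begin{proof}
Take $\Theta(s)=e^{\lambda\cdot s}$ and $t=0$ in \eqref{term}. The monomial $x^\alpha\bar x^\beta$ does not depend on $\rho_i$ for $i\in J$. Integrating by parts once in each of these variables, we get
\begin{equation}\label{parts}
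\frac{\lambda^\gamma}{\prod_{i\in J}v_i\cdot\lambda}\int e^{-\sum_i\rho_i\,v_i\cdot\lambda}\,x^\alpha\bar x^\beta\Big(\prod_{i\in J}\frac{\partial}{\partial\rho_i}\Big)\big(e^{\lambda\cdot g}\psi\big)\,dy .
\end{equation}
On the support of $\psi$ all $\rho_i$ are positive, and $\re v_i\cdot\lambda>-1/4$ on $\Omega$. By (a) and \eqref{fields}, the integrand is therefore bounded by $C(1+|\lambda|)^m\|\psi\|_{C^m}e^{-\sum\rho_i/4}$ when $\re\lambda$ is bounded. So the integral is holomorphic on $\Omega$ and has the required growth.

After division by $\lambda_1\cdots\lambda_q$, the denominator in \eqref{parts} is the product of the linear forms given by the family in (b). Complete this family to a basis by adding vectors $e_j$, and multiply numerator and denominator by the corresponding $\lambda_j$. This gives \eqref{fractions}. Only finitely many derivatives of $\Phi$ have been used.

For the last statement, note that by linear independence each $J'$ in \eqref{logforms} contains at most one $i$ with $v_i$ proportional to $v$. If there is one, we remove it from $J'$ and replace $\Phi$ by the smooth form $\pm(d\bar x_i/\bar x_i)\wedge\Phi$ in that term. The rest of the computation is unchanged, and no multiple of $v\cdot\lambda$ appears in the denominator of \eqref{parts}.
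\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\Phi=\pi^*\varphi$. Put $\hat\kappa_j(z)=\int e^{-zs}\kappa_j(s)\,ds$ and $\hat\kappa(\lambda)=\prod_j\hat\kappa_j(\lambda_j)$. The function $\hat\kappa$ is entire, $\hat\kappa(0)=1$, and $|\hat\kappa(\lambda)|\leq C\|\chi\|(1+|\lambda|)^{-M}$ when $\re\lambda$ is bounded. We take $M>M_0+q$. For $c>0$,
\[
\theta_j(s)=\frac1{2\pi\ii}\int_{\re z=c}e^{zs}\hat\kappa_j(z)\frac{dz}{z},
\]
and this may be differentiated under the integral sign. Fix $c$ so large that $\pi^*P_j^{\lambda_j}$ is bounded by $C(1+|\lambda_j|)$ on $\pi^{-1}K$ when $\re\lambda_j=c$. Fubini's theorem gives
\begin{equation}\label{inversion}
\J(t)=\frac1{(2\pi\ii)^q}\int_{\re\lambda_j=c}e^{\lambda\cdot t}\,\hat\kappa(\lambda)\frac{\Gamma(\lambda)}{\lambda_1\cdots\lambda_q}\,d\lambda .
\end{equation}
Define
\[
k_B(t)=\frac1{(2\pi\ii)^q}\int_{\re\lambda_j=c}e^{\lambda\cdot t}\,\hat\kappa(\lambda)H_B(\lambda)\,d\lambda .
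\]
Moving the contour to $\re\lambda_j=-(\omega_0/2)\sgn t_j$ we find that
\begin{equation}\label{decay}
|k_B(t)|\leq C\|\chi\|\,\|\varphi\|_M\,e^{-\omega_0|t|_1/2}.
\end{equation}
Moving it to $\re\lambda=0$ and using Fourier inversion we find that $\int k_B\,dt=H_B(0)$.

On the contour in \eqref{inversion} we have $\prod_{v\in B}(v\cdot\lambda)^{-1}=\int_{[0,\infty)^q}e^{-\lambda\cdot Bs}ds$. By \eqref{fractions} it follows that $\J(t)=\sum_B\int_{[0,\infty)^q}k_B(t-Bs)\,ds$, that is,
\begin{equation}\label{cones}
\J(t)=\sum_BF_B(B^{-1}t),\qquad F_B(z)=\int_{\{w_j\leq z_j\text{ for all }j\}}k_B(Bw)\,dw .
\end{equation}
By \eqref{decay}, $|\partial F_B/\partial z_j|\leq C\|\chi\|\|\varphi\|_Me^{-\omega|z_j|}$ uniformly in the other variables. Each row of $B^{-1}$ is orthogonal to $q-1$ columns of $B$, and is thus a positive multiple of an element of $\LL$. Changing one argument of $F_B$ at a time, we obtain
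\begin{equation}\label{key}
|\J(t)-\J(\tilde t)|\leq C\|\chi\|\,\|\varphi\|_M\sum_{\ell\in\LL}\Big|\int_{\ell\cdot\tilde t}^{\ell\cdot t}e^{-\omega|s|}\,ds\Big| .
\end{equation}
Finally substitute $\mu=1/(1+e^s)$, which takes $s=\ell\cdot t$ to $\epsilon^\ell/(1+\epsilon^\ell)$. We have $|ds|=|d\mu|/(\mu(1-\mu))$ and $e^{-|s|}\leq4\mu(1-\mu)$. The integral of $(\mu(1-\mu))^{\omega-1}$ over a subinterval of $[0,1]$ of length $l$ is $O(l^\omega)$, and the theorem follows.
\end{proof}

We can now also prove all of Theorem~\ref{main} except \eqref{chsharp}. On a chamber $\Ch$, each coordinate of $B^{-1}t$ has a fixed sign, and its modulus is at least a positive constant times $D(t)$. Hence \eqref{decay} and \eqref{cones} give \eqref{chsmooth} with
\[
T_\Ch.\,\varphi=\sum_{B;\ \Ch\subset B(0,\infty)^q}\frac{H_B(0)}{|\det B|},
\]
which does not depend on the cut-offs.

In the region \eqref{sector} we have $t_j\geq Nt_{j+1}$ and $t_q>0$. Let $\ell\in\LL$ and suppose that its first nonzero entry $\ell_j$ is positive. If $j<q$, then
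\[
\ell\cdot t\geq t_j-(N-1)t_{j+1}\geq t_{j+1}\geq t_q,
\]
and if $j=q$, then $\ell\cdot t=t_q$. So the region lies in a single chamber $\Ch_0$, and $D(t)\geq t_q$ there. By Theorem~\ref{structure}, $\I$ is a uniformly continuous function of $\mathbf m(\epsilon)$. All the successive limits in \eqref{iterated} exist for $\mathbf m(\epsilon)$, and hence for $\I$. They can be taken within the region \eqref{sector}, so $P=T_{\Ch_0}$.

\section{Proof of Theorems \ref{criterion} and \ref{proper}}\label{sec4}

By Lemma~\ref{mellin}, $\Gamma$ is meromorphic on $\Omega$ with at most simple poles along the sets $\{v\cdot\lambda=0\}\cap\Omega$, $v\in\V$. Each of these sets is convex and contains the origin. By the identity theorem, if $\Gamma$ has no pole along a nonempty open part of one of them, then it has no pole along that set at all.

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (iii). By what was just said, $\Gamma$ is holomorphic on $\Omega$. We need a bound for it. Let $\Pi(\lambda)=\prod_{v\in\V}v\cdot\lambda$. By Lemma~\ref{mellin}, $|\Pi\Gamma|$ is at most $\|\varphi\|_{M_0}$ times a polynomial in $|\lambda|$ when $\re\lambda$ is bounded. Suppose that $\re\lambda_j>-\omega_0/2$ for all $j$, and write
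\[
\Pi(\lambda_1+z,\dots,\lambda_q+z)=\prod_{v\in\V}|v|_1(z-z_v).
\]
There is a radius in $(0,\omega_0/2)$ whose distance to every $|z_v|$ is at least a positive constant depending only on $\V$. On the circle with this radius $|\Pi|$ is bounded from below. The maximum principle in $z$ now shows that $|\Gamma(\lambda)|$ satisfies a bound of the same kind as $|\Pi\Gamma|$.

Thus \eqref{fractions} holds with the single basis $B=\{e_1,\dots,e_q\}$ and $H_B=\Gamma$, with a larger $M_0$ and with $\omega_0/2$ in place of $\omega_0$. The argument in Section~\ref{sec3} then gives \eqref{key} with the sum taken only over $\ell=e_1,\dots,e_q$. Since $e^{-\omega|s|}\leq e^{-\omega s}$ and $|\epsilon_j^\omega-\tilde\epsilon_j^\omega|\leq|\epsilon_j-\tilde\epsilon_j|^\omega$, we get (ii), with constants independent of $\varphi$. Moreover, \eqref{cones} shows that $\I(0)=\Gamma(0)$, and $\I(0)=P.\,\varphi$ by \eqref{iterated}.

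Clearly (ii) implies (i). Assume (i). We first show that $\I$ is H\"older continuous. Let $Y$ be the closure of $\mathbf m((0,\infty)^q)$, which is a compact semi-algebraic set. Let $p\colon Y\to[0,1]^q$ be the projection to the coordinates $\epsilon_j/(1+\epsilon_j)$. By Theorem~\ref{structure}, $\I=F\circ\mathbf m$ for a H\"older continuous function $F$ on $Y$. Since $\I$ vanishes as soon as one $\epsilon_j$ is large, (i) implies that $F$ is constant on the fibers of $p$.

Let $W=\{(z,\tilde z)\in Y\times Y;\ p(z)=p(\tilde z)\}$. The functions $\operatorname{dist}((z,\tilde z),W)$ and $|p(z)-p(\tilde z)|$ are continuous and semi-algebraic on $Y\times Y$ and have the same zeros. By \L ojasiewicz' inequality, \cite[Corollary 2.6.7]{BCR}, some power of the first is bounded by a constant times the second. Since $F(z)-F(\tilde z)$ vanishes on $W$, we conclude that $|\I(\epsilon)-\I(\tilde\epsilon)|\leq C'|\epsilon-\tilde\epsilon|^{\omega'}$ for some $C',\omega'>0$.

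Now let $\tilde\J$ be the result of applying to $\J$ all the $q$ difference operators $u(t)\mapsto u(t)-u(t-e_j)$. Then $\tilde\J(t)=O(e^{-\omega't_j})$ for each $j$, uniformly in $t$, and so $\tilde\J(t)=O(e^{-\omega'(t_1+\dots+t_q)/q})$. Also, $\tilde\J(t)=0$ if some $t_j$ is less than a fixed constant. Therefore $\int e^{-\lambda\cdot t}\tilde\J(t)\,dt$ is holomorphic where all $\re\lambda_j>-\omega'/q$. By \eqref{inversion} it equals
\[
\Gamma(\lambda)\,\hat\kappa(\lambda)\prod_j\frac{1-e^{-\lambda_j}}{\lambda_j}
\]
when the $\re\lambda_j$ are large. The factor multiplying $\Gamma$ is entire and equals $1$ at the origin, so (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Fix $v\in\V$ and let $S$ be the set of positions of its nonzero entries. We must show that $\Gamma$ has no pole along $v\cdot\lambda=0$. If $S$ has one element, this follows from \eqref{fractions}, since a basis contains at most one multiple of $v$. So assume that $|S|\geq2$.

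\emph{Case 1: $S=\{1,\dots,q\}$ and $\codim V_S>d_S$.} We may assume that $\varphi$ has bidegree $(*,n-d_S)$. Locally it is then a sum of terms $\varphi'\wedge\bar\sigma$, where $\varphi'$ is smooth and $\sigma$ is a holomorphic $(n-d_S)$-form in an ambient manifold. If $v_i$ is proportional to $v$, then $\pi$ maps $\{x_i=0\}$ into $V_S$, whose dimension is less than $n-d_S$. Hence the pullback of $\pi^*\sigma$ to $\{x_i=0\}$ vanishes, and $\pi^*\sigma=x_i\sigma_1+dx_i\wedge\sigma_2$ with holomorphic $\sigma_1,\sigma_2$. It follows that $(d\bar x_i/\bar x_i)\wedge\pi^*\varphi$ is smooth, and the last part of Lemma~\ref{mellin} applies. Only the inequality $\codim V_S>d_S$ was used.

\emph{Case 2: $S=\{1,\dots,q\}$, $\codim V_S=d_S$, and all factors are exact.} For large $\re\lambda_j$, Stokes' theorem on $X$ gives
\[
\Gamma(\lambda)=\pm\int_Z|f_q|^{2\lambda_q}b_q\wedge P_{q-1}^{\lambda_{q-1}}\wedge\cdots\wedge P_1^{\lambda_1}\wedge\debar\varphi .
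\]
This is a product of the same type with $d_q$ lowered by one, so Case 1 applies.

\emph{Case 3: $S$ is a proper subset.} Write $\lambda=(\lambda_S,\lambda')$, and let $\Gamma_S(\lambda_S;\Phi)$ be the function associated with the factors $j\in S$ and a form $\Phi$ on $X$. Apply Lemma~\ref{mellin} to this shorter product, using the same resolution. We find a product $\Pi_S(\lambda_S)$ of pairwise non-proportional linear forms, one of which is $v\cdot\lambda$, such that
\[
G(\lambda_S;\Phi)=\Pi_S(\lambda_S)\,\Gamma_S(\lambda_S;\Phi)
\]
is holomorphic where $\re\lambda_j>-\omega_0$, $j\in S$, and is locally bounded by a constant times $\|\Phi\|_{C^M}$. By Cases 1 and 2, $G$ vanishes on $v\cdot\lambda=0$ whenever $\Phi$ is the pullback of a test form supported in $K$.

Let $\Phi_{\lambda'}=\pi^*\big(\bigwedge_{j\notin S}P_j^{\lambda_j}\wedge\varphi\big)$. When the real parts of $\lambda'$ are large, this is a $C^M$-form depending holomorphically on $\lambda'$, and $\Pi_S\Gamma=\pm G(\lambda_S;\Phi_{\lambda'})$. For a smooth cut-off $\chi$, the forms
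\[
\Phi_{\lambda'}\prod_{j\notin S}\chi(\pi^*|f_j|^2/\delta)
\]
are pullbacks of test forms, and they tend to $\Phi_{\lambda'}$ in $C^M$ as $\delta\to0$. Indeed, the derivatives of order at most $M$ of the product of cut-offs are $O(\delta^{-M})$. This product differs from $1$ only where $\pi^*|f_j|^2=O(\delta)$ for some $j\notin S$, and there the derivatives of $\Phi_{\lambda'}$ of order at most $M$ are $O(\delta^{M+1})$ if the real parts of $\lambda'$ are large enough.

Thus $\Pi_S\Gamma$ vanishes on the part of $\{v\cdot\lambda=0\}\cap\Omega$ where the real parts of $\lambda'$ are large. This part is open and nonempty, because $v\cdot\lambda$ does not involve $\lambda'$. Hence $\Gamma$ has no pole along $v\cdot\lambda=0$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{parabolic}, and \ref{approx}}\label{sec5}

Fix a smooth function $\theta$ on $\R$ with $\theta(s)=0$ for $s\leq-1$ and $\theta(s)=1$ for $s\geq1$. For $0<r\leq1$, let $\Theta_r$ and $\J_r$ be the functions $\Theta$ and $\J$ obtained with $\theta_j(s)=\theta(s/r)$ and $\Phi=\pi^*\varphi$. For these cut-offs
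\begin{equation}\label{loss}
\|\chi\|\leq Cr^{-A},\qquad A=q(M+1).
\end{equation}
If $t$ is regular, then
\begin{equation}\label{sharplimit}
I(e^{-t})=\lim_{r\to0}\J_r(t).
\end{equation}
To see this, localize near a point of $\pi^{-1}K\cap\{h_j\le t_j\text{ for all }j\}$ and use those $h_j$ that equal $t_j$ at the point as part of a real coordinate system. We need a rate in \eqref{sharplimit} that is uniform in $t$.

In each chart we cover $\overline\Delta\setminus\{x_1\cdots x_m=0\}$ by the \emph{cells}
\[
W_k=\{y;\ x\in\overline\Delta,\ |\rho-k|_\infty\leq1\},\qquad k\in\N^m .
\]
In the coordinates $y$ they have bounded diameter. For a nonempty $S\subset\{1,\dots,q\}$, regard $\R^S$ as a coordinate subspace of $\R^q$, write $h_S=(h_j)_{j\in S}$, and put
\[
\nu_S(y)=\min\big\{|\nabla_y(\xi\cdot h)|;\ \xi\in\R^S,\ |\xi|=1\big\}.
\]
Let $0<\eta\leq1$. We say that $t$ is \emph{$\eta$-transversal on $W_k$} if there are no $S$ and $y\in W_k$ with
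\begin{equation}\label{bad}
|h_S(y)-t_S|_\infty\leq\eta\quad\text{and}\quad\nu_S(y)<\eta .
\end{equation}
This property is preserved when $\eta$ is decreased. If it holds for all cells in all charts, we say that $t$ is \emph{$\eta$-transversal}; such a $t$ is regular. The three theorems rest on the following two results.

\begin{proposition}\label{compare}
There are constants $C,L,M$ and, for $0<\eta\leq1$, sets $\mathcal B_\eta\subset\R^q$ independent of $\varphi$, with the following properties. The set $\mathcal B_\eta$ contains no $\eta$-transversal point, and $\operatorname{vol}(\mathcal B_\eta\cap Q)\leq C\eta^{1/2}$ for every unit cube $Q$. Every $t\notin\mathcal B_\eta$ is regular and satisfies
\begin{equation}\label{comparison}
|I(e^{-t})-\J_r(t)|\leq Cr\eta^{-L}\|\varphi\|_M,\qquad0<r\leq1 .
\end{equation}
\end{proposition}

\begin{lemma}\label{transversal}
\emph{(a)} There are $D_0$ and $\eta_0$ such that every $t$ with $D(t)\geq D_0$ is $\eta_0$-transversal.

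\noindent\emph{(b)} There is a null set $\mathcal N'\subset\R^q$ such that, for all $t^0\notin\mathcal N'$ and $s\in\R^q$, there is an $\eta>0$ for which $t^0+\tau s$ is $\eta$-transversal for all $\tau\geq1/\eta$.
\end{lemma}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $t\in\Ch$ and $D(t)\geq D_0$. By Lemma~\ref{transversal}\,(a), \eqref{comparison}, \eqref{chsmooth}, and \eqref{loss},
\[
|I(e^{-t})-T_\Ch.\,\varphi|\leq C\|\varphi\|_M\big(r+r^{-A}e^{-\omega D(t)}\big).
\]
Choosing $r=e^{-\omega D(t)/(A+1)}$ we get \eqref{chsharp}, with a smaller $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parabolic}]
Let $\mathcal N$ be the image of $\mathcal N'$ under $t\mapsto e^{-t}$, and write $c=e^{-t^0}$ and $\delta=e^{-\tau}$. By Lemma~\ref{transversal}\,(b) and \eqref{comparison}, $\J_r(t^0+\tau s)$ tends to $I(e^{-t^0-\tau s})$ as $r\to0$, uniformly for $\tau\geq1/\eta$. For fixed $r$, $\J_r(t^0+\tau s)$ converges as $\tau\to\infty$ by \eqref{key}, since each $\ell\cdot(t^0+\tau s)$ is constant or tends to $\pm\infty$. Hence the limit exists and equals $\lim_{r\to0}\lim_{\tau\to\infty}\J_r(t^0+\tau s)$.
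\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By Theorem~\ref{criterion} and \eqref{loss},
\[
|\J_r(t)-P.\,\varphi|\leq Cr^{-A}\|\varphi\|_M|\epsilon|^\omega .
\]
In particular, the double limit in the preceding proof is $P.\,\varphi$.

Divide $[0,\infty)^q$ into the cubes $Q=l+[0,1)^q$, $l\in\N^q$. On $Q$, $|\epsilon|$ is comparable to $\epsilon_Q=e^{-\min l_j}$. Put $r_Q=\epsilon_Q^{\omega/(2A)}$ and $\eta_Q=r_Q^{1/(2L)}$, and let $\mathcal E$ be the image of $\cup_Q(\mathcal B_{\eta_Q}\cap Q)$ under $t\mapsto e^{-t}$. This set does not depend on $\varphi$. For $t\in Q\setminus\mathcal B_{\eta_Q}$, \eqref{comparison} gives
\[
|I(e^{-t})-P.\,\varphi|\leq C\|\varphi\|_M\big(r_Q^{1/2}+\epsilon_Q^{\omega/2}\big),
\]
which is the desired estimate with a smaller $\omega$.

The Jacobian of $t\mapsto e^{-t}$ varies by a factor at most $e^q$ on $Q$. So $\mathcal E$ occupies a fraction at most $C\eta_Q^{1/2}$ of the image of $Q$. Those images that meet $\prod_j(0,\delta_j]$ are contained in $\prod_j(0,e\delta_j]$ and have $\epsilon_Q\leq e\max_j\delta_j$. Summing over them we get \eqref{density}.
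\end{proof}

\begin{proof}[Proof of Lemma \ref{transversal}]
Given a chart, a nonempty $S$, and $\Lambda\subset\{1,\dots,m\}$, put
\[
\Sigma=\Sigma_{S,\Lambda}=\{\xi\in\R^S;\ \xi\cdot v_i=0\text{ for all }i\in\Lambda\}.
\]
There are finitely many such spaces.

(a) Choose $\eta_0\in(0,1]$ so that, whenever $\Sigma_{S,\Lambda}=0$, we have $\max_{i\in\Lambda}|\xi\cdot v_i|\geq2\eta_0$ for all unit vectors $\xi\in\R^S$. Choose $R$ so that $|\partial h/\partial\rho_i-v_i|\leq\eta_0$ when $\rho_i\geq R$. Suppose that \eqref{bad} holds with $\eta=\eta_0$ at some $y$, and let $\Lambda=\{i;\ \rho_i\geq R\}$. Then $\Sigma_{S,\Lambda}\neq0$, since otherwise $\nu_S(y)\geq\eta_0$.

Thus the $v_i$ with $i\in\Lambda$ and the $e_j$ with $j\notin S$ do not span $\R^q$. Adding standard basis vectors if necessary, we see that they lie in a wall, with normal $\ell\in\LL$, say. Since $\ell\in\R^S$, \eqref{bad} and \eqref{h} give
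\[
|\ell\cdot t|\leq|\ell|_1+|\ell\cdot h(y)|\leq|\ell|_1+R\sum_{i\notin\Lambda}|\ell\cdot v_i|+\sup|\ell\cdot g| .
\]
It suffices to take $D_0$ larger than all these bounds.

(b) Suppose that $\Sigma=\Sigma_{S,\Lambda}\neq0$, and let $p\colon\R^q\to\Sigma$ be the orthogonal projection. Since $p(v_i)=0$ for $i\in\Lambda$, the map $p\circ h$ extends smoothly across the manifold
\[
X_\Lambda=\{x\in\C^n;\ x_i=0\text{ for }i\in\Lambda,\ x_i\neq0\text{ for the other }i\leq m\}.
\]
Let $h^\Lambda\colon X_\Lambda\to\Sigma$ be the restriction of this extension. By Sard's theorem, the set of $t^0$ for which $p(t^0)$ is a critical value of $h^\Lambda$ is a null set. Let $\mathcal N'$ be the union of these finitely many sets.

Assume that the conclusion fails for $t^0$ and $s$. After passing to a subsequence, we find a fixed chart, a fixed $S$, numbers $\tau_l\to\infty$, points $x^l\to x^*\in\overline\Delta$, and unit vectors $\xi^l\to\xi$ in $\R^S$, such that
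\[
h_S(x^l)-\tau_ls_S\to t^0_S,\qquad\nabla_y(\xi^l\cdot h)(x^l)\to0 .
\]
Let $\Lambda=\{i\leq m;\ x_i^*=0\}$. The derivatives with respect to $\rho_i$, $i\in\Lambda$, show that $\xi\in\Sigma_{S,\Lambda}$. The coordinates $y$ other than $\rho_i,\vartheta_i$, $i\in\Lambda$, are local coordinates on $X_\Lambda$, and the derivatives with respect to them show that $d(\xi\cdot h^\Lambda)=0$ at $x^*$. So $x^*$ is a critical point of $h^\Lambda$.

Finally, $p(h(x^l))\to h^\Lambda(x^*)$, while $p(h(x^l))-\tau_lp(s)\to p(t^0)$. This forces $p(s)=0$ and $p(t^0)=h^\Lambda(x^*)$. Hence $t^0\in\mathcal N'$.
\end{proof}

For Proposition~\ref{compare} we need two facts about a single cell. The first comes from Yomdin's quantitative Sard theorem, \cite{Y}, \cite[Theorem 9.2]{YC}, of which we use the following special case.

\smallskip
\noindent\emph{Let $F$ be a $C^p$-map from a ball in $\R^d$ to $\R^e$, whose derivatives of orders $1,\dots,p$ are bounded by $A_0$, and let $0<\eta\leq1$. The image of the set where $|\nabla(\xi\cdot F)|\leq\eta$ for some unit vector $\xi\in\R^e$ can be covered by $C\eta^{1-e-d/p}$ balls of radius $\eta$. Here $C$ depends only on $d,e,p,A_0$ and the radius of the ball.}
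\smallskip

\noindent For $e\leq d$ this is the cited theorem, with the smallest singular value of $dF$ bounded by $\eta$ and the others by a constant. For $e>d$ it holds simply because $F$ is Lipschitz.

We apply this to $F=h_S$, with $d=2n$ and $p=4n$, on a ball of fixed radius in the coordinates $y$ that covers $W_k$. The bounds for the derivatives do not depend on $k$. If \eqref{bad} holds, then $t_S$ lies in a union of $C\eta^{1/2-|S|}$ balls of radius $C\eta$. Hence, for every unit cube $Q$ and every cell,
\begin{equation}\label{sard}
\operatorname{vol}\{t\in Q;\ t\text{ is not $\eta$-transversal on }W_k\}\leq C\eta^{1/2}.
\end{equation}
The second fact is the following lemma, which is proved at the end.

\begin{lemma}\label{cell}
For each $\gamma\in\N^q$ there are constants $C$ and $L\geq1$ such that, if $t$ is $\eta$-transversal on $W_k$ and $\Psi(y)$ is smooth with support in $W_k$, then
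\[
\Big|\frac{d}{dr}\int(\partial^\gamma\Theta_r)(t-h)\,\Psi\,dy\Big|\leq C\eta^{-L}\|\Psi\|_{C^{|\gamma|+1}},\qquad0<r\leq1 .
\]
The norm is taken in the coordinates $y$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{compare}]
Write $\J_r$ as a sum of terms \eqref{term}, and choose $L$ so that Lemma~\ref{cell} holds for all the $\gamma$ that occur. Consider one term. For $k\in\N^m$ put $k''=(k_i)_{i\notin J}$ and $|k''|=\sum_{i\notin J}k_i$. Take a smooth function $\sigma$ supported in $(-1,1)^m$ whose integer translates sum to $1$, and let $\Psi_k=\sigma(\rho-k)x^\alpha\bar x^\beta\psi$. By \eqref{fields} and Lemma~\ref{normal}\,(a) and (c),
\begin{equation}\label{weight}
\|\Psi_k\|_{C^{|\gamma|+1}}\leq Ce^{-|k''|/2}\|\varphi\|_M .
\end{equation}

Call $k$ \emph{relevant for $t$} if there is a $y\in W_k$ such that $|h_j(y)-t_j|\leq1$ for all $j$ with $\gamma_j>0$. If $k$ is not relevant, then $(\partial^\gamma\Theta_r)(t-h)$ vanishes on $W_k$ for all $r\leq1$. Let $\mathcal R(Q)$ be the set of $k$ that are relevant for some $t$ in the unit cube $Q$.

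Suppose that $k,\tilde k\in\mathcal R(Q)$ and $k''=\tilde k''$. By \eqref{h}, the entries with $\gamma_j>0$ of the vector $\sum_{i\in J}(k_i-\tilde k_i)v_i$ are bounded by a constant independent of $Q$. By Lemma~\ref{normal}\,(b), $|k-\tilde k|$ is then bounded too. So each value of $k''$ is taken a bounded number of times on $\mathcal R(Q)$, and for every $c>0$
\begin{equation}\label{count}
\sum_{k\in\mathcal R(Q)}e^{-c|k''|}\leq C_c,
\end{equation}
with $C_c$ independent of $Q$.

Put $\eta_k=\eta e^{-|k''|/(4L)}$. Let $\mathcal B_\eta$ consist of the non-regular $t$, together with those $t$ that fail to be $\eta_k$-transversal on $W_k$ for some term and some $k$ relevant for $t$. This set does not depend on $\varphi$ and contains no $\eta$-transversal point. By \eqref{sard} and \eqref{count}, $\operatorname{vol}(\mathcal B_\eta\cap Q)\leq C\eta^{1/2}$.

Let $t\in Q\setminus\mathcal B_\eta$ and $0<r'<r\leq1$. By Lemma~\ref{cell}, \eqref{weight}, and \eqref{count}, the contribution of our term to $|\J_r(t)-\J_{r'}(t)|$ is at most
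\[
Cr\|\varphi\|_M\sum_{k\in\mathcal R(Q)}\eta_k^{-L}e^{-|k''|/2}
=Cr\eta^{-L}\|\varphi\|_M\sum_{k\in\mathcal R(Q)}e^{-|k''|/4},
\]
and the last sum is bounded. Adding the terms and letting $r'\to0$, we get \eqref{comparison} from \eqref{sharplimit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cell}]
We have $|\partial_r\partial^\gamma\Theta_r|\leq Cr^{-|\gamma|-1}$, and the cells have bounded volume. This settles the case $r\geq\eta/4$, so assume that $r<\eta/4$.

Let $\phi$ be a smooth function supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$, and put $\phi_j=\phi((t_j-h_j)/\eta)$. We insert
\[
1=\sum_{S\subset\{1,\dots,q\}}\ \prod_{j\in S}\phi_j\prod_{j\notin S}(1-\phi_j)
\]
in the integral. On the support of $1-\phi_j$ we have $|t_j-h_j|\geq\eta/2>r$. There the $j$th factor of $(\partial^\gamma\Theta_r)(t-h)$ is locally constant, equal to $0$ or $1$, and independent of $r$. Absorbing these factors, we write the integral as a sum over $S$ of
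\begin{equation}\label{Sterm}
\int(\partial^{\gamma_S}\Theta_{r,S})(t_S-h_S)\,\Psi_S\,dy,\qquad\Theta_{r,S}(s)=\prod_{j\in S}\theta(s_j/r).
\end{equation}
Here $\Psi_S$ is independent of $r$, it is supported in $W_k\cap\{|h_S-t_S|_\infty\leq\eta\}$, and $\|\Psi_S\|_{C^p}\leq C_p\eta^{-p}\|\Psi\|_{C^p}$ for all $p$. The term with $S=\emptyset$ does not depend on $r$.

Let $S\neq\emptyset$. The function $\zeta(s)=-\int_{-\infty}^su\,\theta'(u)\,du$ is bounded, and
\[
\frac{\partial}{\partial r}\theta(s/r)=\frac{\partial}{\partial s}\zeta(s/r).
\]
Therefore the $r$-derivative of \eqref{Sterm} equals
\begin{equation}\label{derivative}
\sum_{j\in S}\int(\partial^{\gamma_S+e_j}G_{j,r})(t_S-h_S)\,\Psi_S\,dy,
\end{equation}
where the functions $G_{j,r}(s)=\zeta(s_j/r)\prod_{l\in S\setminus\{j\}}\theta(s_l/r)$ are bounded uniformly in $r$.

By transversality, $\nu_S\geq\eta$ on the support of $\Psi_S$. If $H$ denotes the Jacobian matrix of $h_S$, we thus have $\det(HH^T)\geq\eta^{2|S|}$ there. The columns $Y_j$, $j\in S$, of $H^T(HH^T)^{-1}$ are smooth vector fields near this support, and $Y_jh_l=\delta_{jl}$ for $j,l\in S$. On the support, their derivatives up to any fixed order are bounded by a constant times a fixed power of $1/\eta$. For every smooth function $G$,
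\[
(\partial_jG)(t_S-h_S)=-Y_j\big(G(t_S-h_S)\big).
\]
After $|\gamma_S|+1$ integrations by parts along the $Y_j$, no derivatives remain on $G_{j,r}$ in \eqref{derivative}. The resulting integrands are bounded by $C\eta^{-L}\|\Psi\|_{C^{|\gamma|+1}}$, which proves the lemma.
\end{proof}

\end{document}
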